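\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[paper=a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\eps}{\varepsilon}

\title{\bf Entropic order parameters from standard non-local operators,\\
and the exact perimeter law of the Maxwell field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entropic order parameters for generalized symmetries are usually estimated with trial operators in two complementary regions, and the resulting bounds decay at different exponential rates. We show that, in any QFT with a finite Abelian group of non-local operators, the order parameter is fixed up to a constant factor by a single modular overlap for each class. In particular, it obeys an area law if and only if the standard non-local operators do. The estimates extend to infinite discrete groups, and come with a quantitative criterion under which they give the exact leading term. We apply them to the four-dimensional Maxwell field in a ring. We find the optimal Wilson loop and the expectation value of the standard one for every cross-ratio, and the leading behavior of the order parameter, prefactor included. The perimeter coefficient, previously bounded between $0.39$ and $0.78$, is $2\mathsf K/\pi=0.583\ldots$, with $\mathsf K$ Catalan's constant. We also derive a finite certainty relation at infinite index, exact for all charges and cross-ratios. It fixes the constant term for wide rings, previously bounded between $0.81$ and $1.12$, to be $\frac12\log(\sqrt2\,\pi e^{\gamma})=1.034\ldots$.
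\end{abstract}

\tableofcontents

\section{Introduction}

The phases of a gauge theory are told apart by the way loop operators decay with their size, a criterion now understood in terms of generalized symmetries \cite{GKSW}. The expectation value of a loop depends on how it is smeared and dressed. The coefficient of a perimeter law, for instance, has no meaning until such choices are made. It is therefore desirable to have order parameters that depend on nothing but the theory and the geometry.

Casini, Huerta, Mag\'an and Pontello proposed quantities of this kind \cite{CHMP}, extending their work on global symmetries \cite{CHMP0}. In the presence of a generalized symmetry, a region of non-trivial topology carries operators that cannot be generated locally inside it. The entropic order parameter is the relative entropy between the vacuum and the state in which the expectation values of these operators have been erased. The parameters of complementary regions add up to the logarithm of an index. This is the certainty relation \cite{CHMP0,MP,Xu,Hollands}.

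Computing these relative entropies is hard. Exact results exist for some two-dimensional models, see \cite{ACHP,Shachar} and references therein. For gauge theories the available method is the one in \cite{CHMP}. Trial operators in the region give a lower bound, and trial operators in the complement give an upper bound through the certainty relation. The method has two shortcomings. First, it does not say whether the order parameter must be small when all the non-local operators of the region have small expectation values. Second, the two bounds need not agree even in the exponent.

The free Maxwell field in $d=4$ shows the problem clearly. Take a ring of inner radius $l$ whose section is a disk of radius $r$, and Wilson loops with charges in $q\mathbb Z$. The results of \cite{CHMP}, partly numerical, are
\begin{align}
S&\sim e^{-x\,q^2\, l/r}\,, & 0.39&\lesssim x\lesssim 0.78\,, & l&\gg r\,,\label{oldthin}\\
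S&\simeq \tfrac14\log\frac{r}{q^4\, l}+\kappa\,, & 0.81&\lesssim\kappa\lesssim1.12\,, & l&\ll r\,.\label{oldwide}
\end{align}
The later extension to $\mathbb Z_N$ subgroups and weakly coupled non-Abelian theories \cite{CMM} leaves the same factor of two in the exponent. To our knowledge these remain the best results. Moreover, for the group $\mathbb Z$ the index is infinite, and the certainty relation equates two divergent quantities.

In this article we remove both shortcomings. We first prove upper and lower bounds, valid at any coupling, that differ only by a constant factor when the group is finite. They involve the standard non-local operators, which were defined in \cite{CHMP} through modular theory but not related there to the entropic parameters. We also give an error estimate that identifies the leading term. We then turn to the Maxwell ring, where all the required quantities can be computed for any shape. The outcome is the asymptotic formula \eqref{asym} and the exact relation \eqref{duality}, which give
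\be
x=\frac{2\mathsf K}{\pi}=0.583\ldots\,,\qquad \kappa=\frac12\log\big(\sqrt2\,\pi e^\gamma\big)=1.034\ldots\,.\label{numbers}
\ee
Here $\mathsf K=\sum_{n\ge0}(-1)^n(2n+1)^{-2}$ is Catalan's constant and $\gamma$ is Euler's constant. Neither number sits at an end of the earlier intervals.

Several ingredients come from elsewhere. The passage to the complementary region follows the proof of the certainty relation by spatial derivatives \cite{Xu,Hollands}, and its interpretation through a Holevo information is discussed in \cite{Shachar}. The comparison of relative entropy with the Kubo--Mori norm, on which our upper bound rests, is due to Gao and Rouz\'e \cite{GR}. Pairwise bounds for the error probability of quantum hypothesis testing were recently obtained in \cite{CL,LL}, and \cite{LL} compares a block Gram matrix with its diagonal, as we do. The exponent we find is of the quantum Chernoff type \cite{Chernoff}. Non-local operators with maximal expectation value were studied in \cite{Martinek}, and Riemann--Hilbert problems are a familiar tool for free field modular Hamiltonians \cite{ACHP}.

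\section{Entropic order parameters and standard non-local operators}
\label{general}

In this section we relate the order parameter of a region to its own non-local operators. The arguments are independent of the dynamics, the dimension, and the topology of the region.

\subsection{Definitions and assumptions}

Let $\N={\cal A}_{\rm add}(R)$ be the algebra generated by the local operators in $R$. Its commutant $\N'={\cal A}_{\rm max}(R')$ is the maximal algebra of the complement. Let $G$ be a finite or countable Abelian group of unitaries $a$ with $a\N a^\dagger=\N$, the non-local operators, and put $\M=\N\vee G$. We write $\omega=\langle\Omega|\cdot|\Omega\rangle=\langle\,\cdot\,\rangle$ for the vacuum. We assume:
\begin{itemize}
\item[(i)] $\Omega$ is cyclic and separating for $\N$ and $\M$.
\item[(ii)] $\N'\cap\M=\mathbb C$, and there is a faithful normal conditional expectation $E:\M\to\N$ with $E(a)=0$ for $a\ne1$.
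\item[(iii)] $\N'$ is generated by an increasing sequence of type I factors ${\cal B}_m$.
\end{itemize}
The first two conditions describe the setting of \cite{CHMP}, and the third is the usual hyperfiniteness of the algebras of QFT. The order parameter is
\be
S=S_\M(\omega|\omega\circ E)\,.
\ee

Each $a$ defines a state $\omega_a=\omega(a^\dagger\cdot a)$ on $\N'$, which depends only on the class $\N a$. Let $\Delta_a$ be its relative modular operator with respect to $\Omega$, and
\be
Z_a(s)=\langle\Omega|\Delta_a^s|\Omega\rangle\,,\qquad 0\le{\rm Re}\,s\le1\,.
\ee
For density matrices this is $\Tr\,\rho_a^s\rho^{1-s}$. The standard operator $\hat a\in\N a$ of \cite{CHMP} is the representative of the class that preserves the natural cone. Hence $\hat a\Omega=\Delta_a^{1/2}\Omega$ and $\langle\hat a\rangle=Z_a(1/2)$. The quantity that controls the order parameter is an average of this expectation value over modular time,
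\be
w_a=\int_{-\infty}^\infty dt\,\frac{\pi}{2\cosh^2\pi t}\,Z_a(\tfrac12+it)=\Big\langle\frac{\Delta_a\log\Delta_a}{\Delta_a-1}\Big\rangle\,,\qquad w=\sum_{a\ne1}w_a\,.\label{wdef}
\ee
From $\sqrt y\le (y-1)/\log y\le(1+y)/2$, $\langle\Delta_a\rangle=1$, and the Cauchy--Schwarz inequality, we have
\be
\langle\hat a\rangle^2\le w_a\le\langle\hat a\rangle\,.\label{wstd}
\ee
Errors will be measured by a fourth order overlap. If $\rho_{i,m}$ is the density operator of $\omega_i$ on ${\cal B}_m$, we set
\be
Q_a=\sup_{i\in G}\,\limsup_{m\to\infty}\,\Tr\big(\rho_{i,m}^{1/4}\,\rho_{ia,m}^{1/4}\big)^2\,.
\ee

\subsection{Matching upper and lower bounds}

Our general result is that, under (i)--(iii),
\be
\boxed{\ \tfrac12\,\sup_{a\ne1}w_a\ \le\ S\ \le\ \log(1+w)\ \le\ \log\sum_{a\in G}\langle\hat a\rangle\,,\ }\label{main}
\ee
and, whenever $w$ is finite,
\be
\boxed{\ \big|S-\tfrac12\,w\big|\ \le\ C\,w^{3/4}\sum_{a\ne1}Q_a^{1/4}\,,\ }\label{error}
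\ee
where $C$ is an absolute constant. We describe some consequences before giving the proof.

For a finite group, \eqref{main} places $S$ between $\frac12$ and $|G|-1$ times the largest $w_a$, for every region and every theory. The coefficient of an area or perimeter law is then the same for both quantities, and so is any power multiplying the exponential. When $\sum_{a\neq1} Q_a^{1/4}\ll w^{1/4}$, equation \eqref{error} fixes the remaining constant.

There is also a statement involving only expectation values. Let $f$ be the supremum of $|\langle O\rangle|$ over operators of norm at most one in the non-trivial classes $\N a$. Since $\omega\circ E$ vanishes on them, Pinsker's inequality gives $S\ge f^2/2$. The standard operators are among these operators, so \eqref{main} supplies the converse,
\be
\tfrac12\max_{a\ne1}\langle\hat a\rangle^2\le\tfrac12f^2\le S\le\sum_{a\ne1}\langle\hat a\rangle\le(|G|-1)f\,.\label{laws}
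\ee
Consider regions of growing size $L$, and say that a quantity has decay order $k$ if it is at most $e^{-cL^k}$ for some $c>0$ and large $L$. By \eqref{laws}, the entropic parameter, the standard operators, and the best non-local operators all have the same decay orders. In particular, the entropic and operator versions of the area law are equivalent.

Finally, let $b$ denote the dual non-local operators of $R'$, and assume (i)--(iii) for both regions. Combining \eqref{main} with the certainty relation gives the inequality
\be
\Big(\sum_a\langle\hat a\rangle\Big)\Big(\sum_b\langle\hat b\rangle\Big)\ge|G|\,.
\ee

\subsection{The order parameter as seen from the complement}

For a finite set $F\subset G$ containing the identity, define
\be
s(F)=-S_{\N'}\Big(\omega\,\Big|\sum_{a\in F}\omega_a\Big)\,.
\ee
Relative entropy decreases when its second argument increases \cite{OP}. Thus $s(F)$ is non-negative and grows with $F$. We claim
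\be
S=\lim_{F\uparrow G}s(F)\,.\label{compl}
\ee
For finite $G$ this is the certainty relation. To cover infinite groups we repeat the argument of \cite{Hollands} with weights.

The spatial derivative \cite{Connes} expresses the relative entropy as $S(\omega|\phi)=-\langle\log (d\phi/d\omega')\rangle$, where $\omega'$ is the vacuum on the commutant. The operator valued weight $E^{-1}:\N'\to\M'$ dual to $E$ satisfies \cite{Haagerup,Kosaki}
\be
\frac{d(\omega\circ E)}{d\omega|_{\M'}}=\left(\frac{d(\omega\circ E^{-1})}{d\omega|_{\N}}\right)^{-1}.\label{spatial}
\ee
It also satisfies $E^{-1}(e)=1$ \cite{Kosaki}. Here $e\in\N'$ projects on the closure of $\N\Omega_E$, and $\Omega_E$ is the vector in the natural cone of $\M$ that represents $\omega\circ E$.

The subspaces $a\N\Omega_E$ are mutually orthogonal and span the Hilbert space, so $\sum_aaea^\dagger=1$. The map $y\mapsto\sum_aaya^\dagger$ is a faithful normal operator valued weight from $\N'$ to $\M'$. It is semifinite, being finite on the span of $\M'e\M'$, which is weakly dense in $\N'$. For a trivial relative commutant such a weight is unique up to a scalar \cite{Haagerup}. Evaluating on $e$ shows that it equals $E^{-1}$, and therefore $\omega\circ E^{-1}=\sum_{a\in G}\omega_a$.

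Let $\Delta_F$ be the spatial derivative of $\sum_{a\in F}\omega_a$ with respect to $\omega|_\N$. Then $s(F)=\langle\log\Delta_F\rangle$, and \eqref{spatial} gives $S=\langle\log\Delta_G\rangle$. As $F\uparrow G$, the resolvents $(\Delta_F+z)^{-1}$, $z>0$, decrease strongly to $(\Delta_G+z)^{-1}$ \cite{Connes}. Writing $\log\Delta=\int_0^\infty dz\,[(1+z)^{-1}-(\Delta+z)^{-1}]$, monotone convergence gives \eqref{compl}.

\subsection{Reduction to pairs of states}

Equation \eqref{compl} turns the problem into one about finitely many states. For a finite $F\subset G$, let
\be
H_F=-\sum_{i\in F}S_{\N'}\Big(\omega_i\Big|\sum_{j\in F}\omega_j\Big)=\sum_{i\in F}s(i^{-1}F)\,,\qquad T_F=\sum_{i\ne j\in F}w_{i^{-1}j}\,.
\ee
We used the invariance of relative entropy under automorphisms. In appendix \ref{matrix} we prove
\begin{align}
H_F&\le|F|\log\big(1+T_F/|F|\big)\,,\label{m1}\\
H_F&\ge\tfrac12T_F\qquad\text{if }|F|=2\,,\label{m2}\\
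\big|H_F-\tfrac12T_F\big|&\le C\,T_F^{3/4}\,|F|^{1/4}\sum_{a\ne1}Q_a^{1/4}\,.\label{m3}
\end{align}
For $F=\{1,a\}$ we have $H_F\le2S$ and $T_F=2w_a$, so \eqref{m2} gives the lower bound in \eqref{main}.

For the other bounds take a F\o lner sequence, that is, finite sets with $|F\cap aF|/|F|\to1$ for every $a$. It exists because $G$ is Abelian. For any finite $F_0$, the fraction of $i\in F$ with $F_0\subset i^{-1}F$ tends to one. Hence $H_F/|F|\to S$ by \eqref{compl}, and $T_F/|F|\to w$. Dividing \eqref{m1} and \eqref{m3} by $|F|$, and using \eqref{wstd}, completes the proof of \eqref{main} and \eqref{error}.

\section{The Maxwell field in a ring}

We now take $R$ to be the solid torus of the introduction, and $G=\mathbb Z$ to be generated by a Wilson loop $W_q$ of charge $q>0$. It is convenient to trade the cross-ratio $\eta$ for an angle,
\be
\eta=\frac{r^2}{(r+l)^2}=\sin^2\theta\,,\qquad\theta'=\frac\pi2-\theta\,.
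\ee
The complement is conformally a ring of angle $\theta'$. We call the order parameter $S_q(\theta)$. The results will be expressed through
\begin{align}
v(\theta)&=\frac{\theta'}{2\theta}\,,\qquad\qquad p_\theta(\eps)=\frac{\sin2\theta}{\cosh4\theta\eps-\cos2\theta}\,,\\
\xi(\theta)&=\int_0^\infty\frac{d\nu}{\cosh^2\pi\nu}\,\frac{\sinh2\theta'\nu}{\sinh2\theta\nu}\,,\label{xi}\\
\zeta(\theta)&=2\pi^2\int_0^\infty d\eps\,p_\theta(\eps)\,\frac{\eps^2\cosh\pi\eps}{\sinh^2\pi\eps}\,,\label{zeta}\\
D(\theta)&=\frac\pi2\int_0^\infty\frac{d\nu}{\cosh^2\pi\nu}\,\log\frac{\sinh2\theta\nu}{\sinh2\theta'\nu}\,.\label{D}
\end{align}
We will show that the best Wilson loop has expectation value $e^{-q^2v/2}$, and the standard one $e^{-q^2\xi}$. As $q^2v\to\infty$, uniformly in $\theta$,
\be
\boxed{\ S_q(\theta)=\frac{\pi^{3/2}}{2q\sqrt{\zeta(\theta)}}\;e^{-q^2\xi(\theta)}\left(1+O\Big(\frac1{q^2v}\Big)\right).\ }\label{asym}
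\ee
Furthermore, for all $q$ and $\theta$,
\be
\boxed{\ S_q(\theta)-S_{2\pi/q}(\theta')=\frac12\log\frac{2\pi}{q^2}+D(\theta)\,.\ }\label{duality}
\ee
The exchange $(q,\theta)\to(2\pi/q,\theta')$ sends $q^2v$ to $\pi^2/(q^2v)$. The two formulas together therefore also describe the limit $q^2v\to0$, including its first exponentially small correction.

\subsection{Reduction to a field on a circle}

By conformal invariance we may work on $\mathbb R\times S^3$, with spatial metric $d\vartheta^2+\cos^2\vartheta\,d\varphi^2+\sin^2\vartheta\,d\psi^2$. The ring is $\vartheta<\theta$. Indeed, stereographic projection takes this region to a torus with $r=\tan\theta$ and $r+l=\sec\theta$.

The rotations in $\varphi$ and $\psi$ and the reflection $\psi\to-\psi$ preserve the vacuum, the ring, and the charge of a Wilson loop. Averaging over them is an orthogonal projection of the one-particle space, and it maps the real subspace created by $E$ and $B$ in the ring into itself. Consequently the Fock space, the vacuum and $\N$ factorize into an invariant sector and a remainder. We can choose $W_q$ in the invariant sector. The remainder then drops out of all relative entropies and overlaps, and we discard it.

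In the invariant sector $A=\Phi(t,\vartheta)\,d\varphi/2\pi$, where $\Phi$ is the magnetic flux through a circle at fixed $\vartheta,\psi$. The Lagrangian is
\be
L=\frac12\int_0^{\pi/2}d\vartheta\,\tan\vartheta\,\big(\dot\Phi^2-(\partial_\vartheta\Phi)^2\big)\,,\qquad\Phi(t,\pi/2)=0\,.
\ee
In terms of Legendre polynomials, a complete set of normal modes is
\be
u_n=\tfrac12\big(P_n(\cos2\vartheta)+P_{n-1}(\cos2\vartheta)\big)\,,\qquad n\ge1\,.
\ee
The identities $(1\mp y)(P_n'\pm P_{n-1}')=n(P_{n-1}\mp P_n)$ show that $u_n$ has frequency $2n$. Orthogonality of the $P_n$ gives $\int d\vartheta\tan\vartheta\,u_n^2=1/4n$. Thus $\Phi=\sum_nu_n(c_ne^{-2int}+c_n^\dagger e^{2int})$ with $[c_n,c_m^\dagger]=\delta_{nm}$. Since $u_n(0)=1$, the flux through the core of the ring is
\be
X(t)=\Phi(t,0)=\sum_{n\ge1}\big(c_ne^{-2int}+c_n^\dagger e^{2int}\big)\,,\qquad t\in\mathbb R/\pi\mathbb Z\,.
\ee
For $X(h)=\int dt\,h(t)X(t)$ with real $h$ we obtain
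\be
\langle X(h)^2\rangle=\frac\pi2\int h^2-\frac12\Big(\int h\Big)^2\,.\label{cov}
\ee
As a real Hilbert space, the one-particle space is $L^2$ of the circle modulo constants.

The Mehler--Dirichlet integral for $P_n$ recovers the field at time zero from $X$,
\be
\Phi(0,\vartheta)=\frac1\pi\int_{-\vartheta}^{\vartheta}dt\,\frac{\cos t\;X(t)}{\sqrt{\sin^2\vartheta-\sin^2t}}\,,
\ee
and likewise $\dot\Phi$ from $\dot X$. Use $y=e^{i\psi}\sin\vartheta$ as a coordinate on the section of the ring. For a radial smearing function $\alpha$ this formula reads
\be
\int d^2y\,\alpha(|y|)\,\Phi=X(h)\,,\qquad h(t)=\cos t\int_{-\infty}^\infty du\;\alpha\big(\sqrt{\sin^2t+u^2}\big)\,.\label{abel}
\ee
This is an Abel transform. It maps the smooth radial functions supported in $|y|<\sin\theta$ bijectively onto the even test functions on $I=(-\theta,\theta)$. It preserves the charge, $\int d^2y\,\alpha=\int h$, and the smearings of zero charge are those of the local magnetic field. Smearing the electric field $\dot\Phi$ gives $X(-h')$, that is, all odd test functions on $I$. Therefore, defining
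\be
\M_q(I)=\Big\{e^{iX(h)}:\ h\in L^2(I)\text{ real},\ \textstyle\int h\in q\mathbb Z\Big\}''\,,
\ee
we have $\N=\M_0(I)$ and $\M=\M_q(I)$. We write $\M_{\mathbb R}(I)$ when the charge is unrestricted.

To find the commutants, let $\tilde X$ be obtained from $X$ by the vacuum preserving transformation $c_n\to-ic_n$, and let $\tilde\M$ denote its algebras. Call $I'$ the arc complementary to $I$, of length $2\theta'$. Since $[X(t),\tilde X(s)]=i(\pi\delta(t-s)-1)$, we have
\be
[X(h),\tilde X(k)]=-i\int h\int k\,,\qquad h\in L^2(I)\,,\quad k\in L^2(I')\,.\label{link}
\ee
This is the linking relation of Wilson and 't Hooft loops. For Weyl algebras in Fock space, commutants correspond to symplectic complements of real subspaces, and intersections to intersections \cite{Araki}. The symplectic complement is $i$ times the real orthogonal complement. By \eqref{cov}, the orthogonal complement of the neutral functions on $I$ consists of the functions constant on $I$. Modulo constants this is $L^2(I')$. Hence
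\be
\M_0(I)'=\tilde\M_{\mathbb R}(I')\,,\qquad\M_{\mathbb R}(I)'=\tilde\M_0(I')\,,\qquad\M_q(I)'=\tilde\M_{2\pi/q}(I')\,.\label{comm}
\ee
The last equality follows from the first two. Together with \eqref{link}, they identify $\tilde\M_{\mathbb R}$ as the crossed product $\tilde\M_0\rtimes\mathbb R$, with the Wilson loops implementing the dual action. The fixed points of the subgroup $q\mathbb Z$ are then $\tilde\M_0\rtimes(2\pi/q)\mathbb Z$ \cite{crossed}.

Let us check the assumptions of section \ref{general}. Condition (i) is the Reeh--Schlieder property. The expectation $E$ is the average over 't Hooft loops with charges in $[0,2\pi/q)$. Suppose $h\in L^2(I)$ is such that $X(h)$ commutes with $\N$. Then its Hilbert transform $\tilde h$ equals a constant $c$ on $I$. The function $(h+i(\tilde h-c))^2$ is in the Hardy class $H^1$ and is real on the whole circle. It is therefore constant, and $h=0$. This proves (ii). The same argument shows that the symplectic form on $L^2(I')$ is non-degenerate. We can then choose increasing finite dimensional symplectic subspaces with dense union, and their Weyl algebras ${\cal B}_m$ satisfy (iii). By \eqref{link}, each ${\cal B}_m$ is invariant under $W_q$, which shifts $\tilde X(k)$ by $\pm q\int k$.

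\subsection{Optimal Wilson loops}

By \eqref{cov}, the flux of unit charge with the smallest variance has $h$ constant on $I$. We get
\be
\min\,\langle\Phi_B^2\rangle=\frac{\pi}{4\theta}-\frac12=v(\theta)=\frac{\arccos\sqrt\eta}{2\arcsin\sqrt\eta}\,,\qquad
\alpha=\frac{\cos\theta}{2\pi\theta\,(1-|y|^2)\sqrt{\sin^2\theta-|y|^2}}\,,
\ee
where $\alpha$ is verified by substitution in \eqref{abel}. These are the functions evaluated numerically in \cite{CHMP}. The limit $v\simeq\pi l/4r$ for thin rings agrees with the analytic result there. The limit $v\simeq\theta'/\pi$ for wide rings proves the value $1/\pi$ suggested by those numerics.

No non-Gaussian dressing does better. Any $O\in\N W_q$ shifts by $q$ the spectrum of the optimal dual flux on $I'$. The distribution $P$ of this flux is Gaussian, with variance $v(\theta')=1/4v(\theta)$. Inserting its spectral projections we find, for $\|O\|\le1$,
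\be
|\langle O\rangle|\le\int du\,\sqrt{P(u)P(u+q)}=e^{-q^2v(\theta)/2}\,.
\ee
The loop with the above $\alpha$ attains this value.

For the entropies we need a generalization of this minimization. For complex $h$ and $0<\lambda<1$, consider the positive form
\be
B_\lambda(h)=(1-\lambda)\langle X(h)^\dagger X(h)\rangle+\lambda\langle X(h)X(h)^\dagger\rangle=\pi\big((1-\lambda)\|h_+\|^2+\lambda\|h_-\|^2\big)\,,
\ee
where $h_\pm$ contains the modes $e^{\mp2int}$, $n\ge1$, of $h$. Let $V_\theta(\lambda)$ be its minimum over $h\in L^2(I)$ with $\int h=1$. By convexity, an admissible $h$ is the minimizer if $\pi((1-\lambda)h_++\lambda h_-)$ is constant on $I$, and the constant is then $V_\theta(\lambda)$.

Put $\lambda=(1+e^{2\pi\nu})^{-1}$ with $\nu\neq0$, and take the principal branch of
\be
\Psi(t)=\left(\frac{\sin(t+\theta)}{\sin(t-\theta)}\right)^{i\nu}.
\ee
This function is bounded and analytic on the cylinder $\mathbb C/\pi\mathbb Z$ cut along $\bar I$, and tends to $e^{\mp2\theta\nu}$ as $t\to\mp i\infty$. Its boundary values $\Psi_\pm(t)=\Psi(t\mp i0)$ agree on $I'$. On $I$ they have the same phase and moduli $e^{\mp\pi\nu}$, so that $(1-\lambda)\Psi_+=\lambda\Psi_-$. Hence
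\be
h=\frac{\Psi_--\Psi_+}{2\pi\sinh2\theta\nu}\,,\qquad\text{with}\quad h_+=\frac{e^{-2\theta\nu}-\Psi_+}{2\pi\sinh2\theta\nu}\,,\quad h_-=\frac{\Psi_--e^{2\theta\nu}}{2\pi\sinh2\theta\nu}\,,
\ee
is supported in $I$, has unit integral, and satisfies the condition for the minimum. Reading off the constant,
\be
V_\theta(\lambda)=\frac{1}{2\cosh\pi\nu}\,\frac{\sinh2\theta'\nu}{\sinh2\theta\nu}=\sqrt{\lambda(1-\lambda)}\;\frac{\sinh2\theta'\nu}{\sinh2\theta\nu}\,.\label{V}
\ee

\subsection{Modular spectrum and standard Wilson loops}

On ${\cal B}_m$ the vacuum is a Gaussian state of finitely many oscillators, and $W_q$ displaces it. Appendix \ref{gauss} encodes the displacement in a positive measure $\mu_m$ on the modular energies $2\pi\eps$. Equation \eqref{stieltjes} expresses a transform of $\mu_m$ through the minimum $V^{(m)}(\lambda)$ of $B_\lambda$ on the corresponding finite dimensional subspace of $L^2(I')$.

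By density, $V^{(m)}\downarrow V_{\theta'}$. The masses of the $\mu_m$ are therefore bounded, and any weak limit point $\mu$ on $[0,\infty]$ satisfies
\be
\int\frac{d\mu(\eps)}{1-\tanh^2\pi\nu\,\tanh^2\pi\eps}=\frac1{4V_{\theta'}}=\frac14\sinh2\pi\nu\,\coth2\theta\nu-\frac12\cosh^2\pi\nu\,.\label{transform}
\ee
This fixes all moments of $\tanh^2\pi\eps$. So $\mu$ is unique and $\mu_m\to\mu$ weakly.

Both sides of \eqref{transform} are analytic for $|{\rm Im}\,\nu|<1/2$. As $\nu\to\eps+i/2$, the imaginary part of the left side tends almost everywhere to $\frac14\sinh(2\pi\eps)\,d\mu/d\eps$, by Stieltjes inversion. That of the right side tends to $\frac14\sinh(2\pi\eps)\,p_\theta(\eps)$. The integral $\int_0^\infty p_\theta=v(\theta)$ already accounts for the total mass, which is \eqref{transform} at $\nu=0$. There is thus no singular part, and
\be
d\mu=p_\theta(\eps)\,d\eps\,.
\ee

The integrands in the Gaussian formulas \eqref{gZ} and \eqref{gQ} are continuous on $[0,\infty]$, so we can take $m\to\infty$ in them. The overlaps $Z_a(1/2)$ and $w_a$ are the limits of their values on ${\cal B}_m$ (appendix \ref{matrix}). Labeling classes by their charge, we obtain
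\be
\langle\hat W_q\rangle=e^{-q^2\xi}\,,\qquad w_q=e^{-q^2\xi}\int_{-\infty}^\infty dt\,\frac{\pi\,e^{-q^2\phi(t)}}{2\cosh^2\pi t}\,,\qquad Q_q=e^{-q^2\xi_4}\,,\label{exact}
\ee
where
\begin{gather}
\xi=\int_0^\infty d\eps\,p_\theta\,\frac{\tanh(\pi\eps/2)}{\tanh\pi\eps}\,,\qquad
\xi_4=\int_0^\infty d\eps\,p_\theta\,\frac{2\tanh(\pi\eps/4)}{\tanh\pi\eps}\,,\label{xis}\\
\phi(t)=\int_0^\infty d\eps\,p_\theta\,\frac{\cosh\pi\eps}{\sinh^2\pi\eps}\,(1-\cos2\pi\eps t)\,.
\end{gather}
To see that this $\xi$ agrees with \eqref{xi}, integrate \eqref{transform} against $2\,d\nu/\cosh^3\pi\nu$ over $\nu>0$ and use $\frac2\pi\int_0^1du\,\sqrt{1-u^2}/(1-u^2\tau^2)=(1+\sqrt{1-\tau^2})^{-1}$.

\subsection{The perimeter law}

The probability densities $p_\theta/v$ are positive and jointly continuous in $\eps$ and $\theta\in[0,\pi/2]$. Their values at the two endpoints are $4/(\pi(1+4\eps^2))$ and $\pi/\cosh^2\pi\eps$, which are again normalized. The family is therefore continuous in $L^1$ on a compact interval. Since $2\tanh(\pi\eps/4)>\tanh(\pi\eps/2)$, the three ratios
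\be
\xi/v\,,\qquad\zeta/v\,,\qquad(\xi_4-\xi)/v\label{ratios}
\ee
lie between positive constants independent of $\theta$. We also have $\phi(t)=\zeta t^2+O(vt^4)$. Keeping only $\eps\le1$ in the integral gives $\phi(t)\ge c\,v\min(t^2,1)$, with $c>0$ independent of $\theta$. Laplace's method then yields, uniformly,
\be
w_q=\frac\pi2\sqrt{\frac{\pi}{q^2\zeta}}\;e^{-q^2\xi}\,\big(1+O(1/q^2v)\big)\,.
\ee

We now use \eqref{error}. The charges $\pm q$ dominate both sums,
\be
w=2w_q+O(e^{-4q^2\xi})\,,\qquad\sum_{n\ne0}Q_{nq}^{1/4}=O(e^{-q^2\xi_4/4})\,.
\ee
Hence
\be
\frac{S_q}{w_q}=1+O\Big((q^2v)^{1/8}e^{-q^2(\xi_4-\xi)/4}+(q^2v)^{1/2}e^{-3q^2\xi}\Big)\,.
\ee
The correction is exponentially small in $q^2v$ by \eqref{ratios}. This proves \eqref{asym}.

Equation \eqref{xis} shows that $v/2<\xi<v$ for every shape. The two extremes are the exponents of the bounds in \cite{CHMP}. They correspond to the expectation value of the best loop and to its square. The order parameter follows the standard loop instead, and does so linearly.

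For thin rings, insert $\sinh2\theta'\nu/\sinh2\theta\nu=\sinh\pi\nu\coth2\theta\nu-\cosh\pi\nu$ in \eqref{xi} and use $0\le\coth u-1/u\le u/3$. In \eqref{zeta}, use the limit of $p_\theta/v$ and integrate by parts. This gives
\begin{align}
\xi&=\frac1{2\theta}\int_0^\infty du\,\frac{\sinh u}{u\cosh^2u}-\frac12+O(\theta)=\frac{2\mathsf K}{\pi\theta}-\frac12+O(\theta)\,,\\
\theta\,\zeta&\to4\pi\int_0^\infty\frac{\eps\,d\eps}{(1+4\eps^2)^2\sinh\pi\eps}=\pi\big(\mathsf K-\tfrac12\big)\,,
\end{align}
where both integrals are done by residues. At fixed $q$ and for $\theta\to0$ we conclude
\be
S_q=\frac\pi q\sqrt{\frac{\theta}{4\mathsf K-2}}\;\exp\Big(-\frac{2\mathsf K}{\pi}\frac{q^2}{\theta}+\frac{q^2}2\Big)\big(1+o(1)\big)\,,\qquad\frac1\theta=\frac lr+1+O(r/l)\,.
\ee
This is the perimeter law \eqref{oldthin} with $x=2\mathsf K/\pi$.

\subsection{A certainty relation at infinite index}

It remains to prove \eqref{duality}. We first show the inequality
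\be
S_q(\theta)\ge\frac12\log\frac{2\pi}{q^2}+D(\theta)\,,\label{lower}
\ee
and then promote it to an identity using the certainty relation for finite quotients.

\subsubsection*{An inequality}

Let $P_i$ be a centered probability distribution on $\mathbb Z$, with finite support, Shannon entropy $H(P)$ and variance $\sigma^2$. Let $\omega_i$ be the state produced on $\N'$ by $W_q^i$. Put $\bar\omega=\sum_iP_i\omega_i$, and let ${\cal I}=\sum_iP_iS(\omega_i|\bar\omega)$ be the Holevo information. With $i$ running over the support of $P$,
\be
H(P)-{\cal I}=-\sum_iS\Big(P_i\omega\Big|\sum_nP_{i+n}\omega_n\Big)\le-S\Big(\omega\Big|\sum_n\Big(\sum_iP_{i+n}\Big)\omega_n\Big)\le S_q(\theta)\,.
\ee
The first inequality is joint convexity together with homogeneity. The second follows from $\sum_iP_{i+n}\le1$ and \eqref{compl}.

On ${\cal B}_m$, the Holevo information is the difference between the von Neumann entropies of $\bar\omega$ and $\omega$. The entropy of $\bar\omega$ is at most that of the Gaussian state with the same covariance. For this state the form $B_\lambda(k)$ is increased by the rank one term $q^2\sigma^2|\int k|^2$, and its determinant is multiplied by $1+q^2\sigma^2/V^{(m)}$. Using \eqref{gS}, $V^{(m)}\ge V_{\theta'}$, and letting $m\to\infty$, we get
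\be
{\cal I}\le\frac12\int_0^1d\lambda\,\log\Big(1+\frac{q^2\sigma^2}{V_{\theta'}(\lambda)}\Big)\,.
\ee
Choose for $P$ truncated discrete Gaussians with $\sigma\to\infty$ and $H(P)-\frac12\log(2\pi e\sigma^2)\to0$. It follows that
\be
S_q(\theta)\ge\frac12\int_0^1d\lambda\,\log\frac{2\pi e\,V_{\theta'}(\lambda)}{q^2}\,.
\ee
Now insert \eqref{V}. Since $\int_0^1d\lambda\log\sqrt{\lambda(1-\lambda)}=-1$ and $|d\lambda|=\pi\,d\nu/(2\cosh^2\pi\nu)$, this is \eqref{lower}.

\subsubsection*{From the inequality to the identity}

The inclusion $\M_{Nq}(I)\subset\M_q(I)$ is irreducible and has index $N$. By the chain rule for conditional expectations \cite{OP}, its order parameter is $S_q(\theta)-S_{Nq}(\theta)$. Both terms are finite by \eqref{main} and \eqref{exact}. By \eqref{comm}, the inclusion of the commutants is $\tilde\M_{2\pi/q}(I')\subset\tilde\M_{2\pi/Nq}(I')$. The finite index certainty relation \cite{Hollands}, applied to these algebras as in \cite{CMM}, therefore reads
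\be
\big[S_q(\theta)-S_{Nq}(\theta)\big]+\big[S_{2\pi/Nq}(\theta')-S_{2\pi/q}(\theta')\big]=\log N\,.\label{ZN}
\ee
Define
\be
{\cal D}_\theta(q)=S_q(\theta)-S_{2\pi/q}(\theta')-\tfrac12\log(2\pi/q^2)\,.
\ee
Equation \eqref{ZN} says that ${\cal D}_\theta(Nq)={\cal D}_\theta(q)$ for all $q$ and $N$. Hence, by \eqref{lower} and \eqref{asym},
\be
{\cal D}_\theta(q)={\cal D}_\theta(q/N)\ge D(\theta)-S_{2\pi N/q}(\theta')\ \longrightarrow\ D(\theta)\qquad(N\to\infty)\,.
\ee
In the same way ${\cal D}_{\theta'}(2\pi/q)\ge D(\theta')$. But ${\cal D}_{\theta'}(2\pi/q)=-{\cal D}_\theta(q)$ by definition, and $D(\theta')=-D(\theta)$ by \eqref{D}. The two inequalities are opposite, and \eqref{duality} follows.

\subsubsection*{Wide rings and weak coupling}

For $\theta'\to0$ we use the integrals
\be
\int_0^\infty du\,\frac{\log\sinh u}{\cosh^2u}=-\log2\,,\qquad\int_0^\infty du\,\frac{\log u}{\cosh^2u}=\log\frac\pi4-\gamma\,,
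\ee
which give $D=\frac12(\gamma-\log\theta')+o(1)$. The dual parameter in \eqref{duality} is exponentially small, and $\theta'^2\simeq2l/r$. Therefore
\be
S_q=\frac12\log\frac{2\pi e^\gamma}{q^2\theta'}+o(1)=\frac14\log\frac r{q^4l}+\frac12\log\big(\sqrt2\,\pi e^\gamma\big)+o(1)\,.
\ee
This is \eqref{oldwide} with the value of $\kappa$ announced in \eqref{numbers}.

The $\mathbb Z_N$ order and disorder parameters of the Maxwell field studied in \cite{CMM} are the two brackets in \eqref{ZN}. For fixed $N\ge2$, any shape, and $q\to0$, equation \eqref{asym} gives
\be
\log N-S_{\rm order}=S_{\rm disorder}=\frac{Nq}4\sqrt{\frac{\pi}{\zeta(\theta')}}\;\exp\Big(-\frac{4\pi^2\,\xi(\theta')}{N^2q^2}\Big)\big(1+O(q^2)\big)\,.
\ee
For the self-complementary ring, $\eta=1/2$, the integrals are elementary, with $\xi=1/\pi$ and $\zeta=\pi/3$.

\section{Conclusions}

A generalized symmetry provides two kinds of order parameter that depend only on the region: a relative entropy, and the expectation values of the standard non-local operators. We have shown that for finite Abelian groups they obey the same laws, and that an average over modular time makes the comparison accurate up to a constant factor. The result holds at any coupling. It reduces the computation of an entropic string tension or perimeter coefficient to an overlap between two states.

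For the Maxwell ring this overlap can be computed for all shapes, because the relevant sector of the theory is a field on a circle with white noise fluctuations. This closes the gaps left in \cite{CHMP}, and in \cite{CMM} for the Maxwell field. It also shows that the divergent certainty relation for the group $\mathbb Z$ has a finite replacement, which ties a charge and a ring to the Dirac dual charge and the complementary ring.

Some questions remain. We have no closed formula for $S_q(\theta)$ itself when $q^2v$ is of order one, although \eqref{main} and \eqref{duality} hold there. The analysis of \cite{CMM} suggests that $\xi(\theta)$ also governs weakly coupled non-Abelian theories, but we have not controlled the interactions. Finally, we have not proved the expectation of \cite{CHMP} that thin Wilson and 't Hooft loops cannot both have an area law. Equation \eqref{laws} shows that its entropic and operator forms are the same problem. What is still missing is a general comparison between thin and wide rings.

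\appendix

\section{Inequalities for finitely many states}
\label{matrix}

We prove \eqref{m1}--\eqref{m3} first for invertible density matrices $\rho_i$, $i\in F$, with $n=|F|$, and then pass to the limit.

\subsection{Matrices}

For $\Lambda>0$ and Hermitian $\delta$, the Kubo--Mori norm is
\be
\|\delta\|_\Lambda^2=\int_0^\infty dz\,\Tr\big[\delta(\Lambda+z)^{-1}\big]^2\,.
\ee
It is the second derivative of $\Tr\,\Lambda\log\Lambda$ in the direction $\delta$. As a function of $\Lambda$ it is decreasing and homogeneous of degree $-1$. If $\Gamma=\Lambda+\delta\ge0$, Taylor's formula and $\Lambda+u\delta\ge(1-u)\Lambda$ give, as in \cite{GR},
\be
\Tr\,\Gamma(\log\Gamma-\log\Lambda)-\Tr\,\delta=\int_0^1du\,(1-u)\,g(u)\,,\qquad g(u)=\|\delta\|^2_{\Lambda+u\delta}\le\frac{g(0)}{1-u}\,.\label{taylor}
\ee

Let $\Gamma$ be the positive matrix with blocks $\rho_i^{1/2}\rho_j^{1/2}$, and $\Gamma_0=\bigoplus_i\rho_i$ its diagonal part. The non-zero eigenvalues of $\Gamma$ are those of $\sum_i\rho_i$. Hence
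\be
H_F=\Tr\,\Gamma(\log\Gamma-\log\Gamma_0)\,.
\ee
Define
\be
Y_z=(\Gamma_0+z)^{-1/2}(\Gamma-\Gamma_0)(\Gamma_0+z)^{-1/2}\ge-1\,,\qquad\tau_k=\int_0^\infty dz\,\Tr|Y_z|^k\,.
\ee
The diagonal blocks of $Y_z$ vanish. The others are $f_i^{1/2}f_j^{1/2}$, with $f_i=\rho_i/(\rho_i+z)$. For eigenvalues $p$ of $\rho_i$ and $p'$ of $\rho_j$,
\be
\int_0^\infty dz\,\frac{p\,p'}{(p+z)(p'+z)}=p\,p'\,\frac{\log p-\log p'}{p-p'}\,.
\ee
Comparing with \eqref{wdef}, $\int dz\,\Tr f_if_j$ is the overlap $w$ of the pair $i,j$. In particular this overlap is symmetric, and $\tau_2=T_F$.

For \eqref{m1}, take $\Lambda=c\,\Gamma_0$ in \eqref{taylor}. The diagonal and off-diagonal parts of $\delta$ are orthogonal, so
\be
H_F-n\log c-n(1-c)\le g(0)=\frac{T_F+n(1-c)^2}c\,.
\ee
The choice $c=1+T_F/n$ gives $H_F\le n\log c$.

For the other two inequalities take $\Lambda=\Gamma_0$. Then
\be
H_F=\int_0^1du\,(1-u)\,g(u)\,,\qquad g(u)=\int_0^\infty dz\,\Tr\frac{Y_z^2}{(1+uY_z)^2}\,.
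\ee
If $n=2$, the spectrum of $Y_z$ is symmetric about zero. Since $(1+uy)^{-2}+(1-uy)^{-2}\ge2$, we have $g(u)\ge g(0)$, which proves \eqref{m2}.

For general $n$ we use $|(1+uy)^{-2}-1|\le2|y|/(1-u)^2$, valid for $y\ge-1$. Together with $0\le g(u)\le g(0)/(1-u)$ it gives
\be
\big|H_F-\tfrac12T_F\big|\le\int_0^1du\,\min\Big(\tau_2,\frac{2\tau_3}{1-u}\Big)\le2\sqrt{2\tau_2\tau_3}\le2\sqrt2\;\tau_2^{3/4}\tau_4^{1/4}\,.\label{tau}
\ee
We bounded the minimum by the geometric mean, and used $\tau_3^2\le\tau_2\tau_4$.

To estimate $\tau_4$, split $Y_z$ into a sum over $a\ne1$ of matrices containing only the blocks $(i,ia)$. Each has at most one block in every row and column. Minkowski's inequality gives
\be
\tau_4^{1/4}\le\sum_{a\ne1}\Big(\sum_{i\in F\cap a^{-1}F}\int_0^\infty dz\,\Tr(f_if_{ia})^2\Big)^{1/4}\,.\label{mink}
\ee
In each of the four factors we insert the Mellin representation
\be
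\frac{\rho}{\rho+z}=\int_{-\infty}^\infty\frac{dt}{2\sin\pi(\frac14+it)}\,\Big(\frac\rho z\Big)^{\frac14+it}\,.
\ee
The $z$ integral produces $2\pi\delta(t_1+t_2+t_3+t_4)$, and the remaining kernel is absolutely integrable. For a pair $\rho,\rho'$, the trace that is left is that of a product of four factors $\rho^{1/8}\rho'^{1/8}$ or $\rho'^{1/8}\rho^{1/8}$, separated by unitaries. By H\"older's inequality its modulus is at most $\|\rho^{1/8}\rho'^{1/8}\|_4^4$. Thus, with an absolute constant $C_0$,
\be
\int_0^\infty dz\,\Tr(f_if_j)^2\le C_0\,\Tr\big(\rho_i^{1/4}\rho_j^{1/4}\big)^2\,.\label{quartic}
\ee
Equations \eqref{tau}, \eqref{mink} and \eqref{quartic} give the matrix version of \eqref{m3}.

\subsection{The continuum limit}

We use martingale convergence. If an increasing sequence of subalgebras generates a von Neumann algebra, the relative entropies of the restrictions converge to the relative entropy on the full algebra \cite{OP}. The same holds for $\langle\varphi(\Delta)\rangle$, with $\Delta$ the relative modular operator and $\varphi$ operator convex or concave \cite{Hiai}. This covers $\varphi(y)=\sqrt y$, and also
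\be
\varphi(y)=\frac{y\log y}{y-1}=\int_0^1\frac{y\,d\lambda}{\lambda+(1-\lambda)y}\,.
\ee
So $H_F$, $T_F$ and $Z_a(1/2)$ converge along any such sequence.

First fix $m$, and restrict the states to the finite dimensional algebras $\Pi{\cal B}_m\Pi\oplus\mathbb C(1-\Pi)$, with finite projections $\Pi\uparrow1$. The traces in \eqref{quartic} converge as well, because $\rho\mapsto\rho^{1/4}$ is continuous from the trace class to the Schatten class of order four. The matrix inequalities therefore hold on ${\cal B}_m$. Taking $m\to\infty$ and using the definition of $Q_a$ gives \eqref{m1}--\eqref{m3}.

\section{Displaced Gaussian states}
\label{gauss}

By Williamson's theorem, the vacuum on ${\cal B}_m$ is $\rho\propto\exp(-2\pi\sum_j\eps_jd_j^\dagger d_j)$ for suitable oscillators $d_j$. The occupation numbers obey $2n_j+1=\coth\pi\eps_j$. The Wilson loop displaces $d_j$ by $q\beta_j$ for some numbers $\beta_j$. Define
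\be
\mu_m=\sum_j|\beta_j|^2\tanh(\pi\eps_j)\,\delta_{\eps_j}\,.
\ee

A linear operator $\sum_j(x_jd_j+y_jd_j^\dagger)$ has charge $\sum_j(x_j\beta_j+y_j\bar\beta_j)$, and
\be
B_\lambda=\sum_j\big(|x_j|^2(n_j+\lambda)+|y_j|^2(n_j+1-\lambda)\big)\,.\label{Bdiag}
\ee
Minimizing at unit charge, and using $1-2\lambda=\tanh\pi\nu$, we find
\be
\frac1{V^{(m)}(\lambda)}=\sum_j|\beta_j|^2\Big(\frac1{n_j+\lambda}+\frac1{n_j+1-\lambda}\Big)=4\int\frac{d\mu_m(\eps)}{1-\tanh^2\pi\nu\,\tanh^2\pi\eps}\,.\label{stieltjes}
\ee

The displaced state is $\rho_q=U\rho\,U^\dagger$, with $U=\exp q\sum_j(\beta_jd_j^\dagger-\bar\beta_jd_j)$. A trace of powers of $\rho$ and $\rho_q$ with total exponent one is a thermal correlator of $U$ and $U^\dagger$ on a circle of unit length. Wick's theorem evaluates it with the propagator
\be
{\cal G}(s)=\sum_j|\beta_j|^2\,\frac{\cosh\pi\eps_j(1-2s)}{\sinh\pi\eps_j}\,.
\ee
Two insertions give the exponent $-q^2[{\cal G}(0)-{\cal G}(s)]$. Four alternating and equally spaced ones give $-q^2[2{\cal G}(0)-4{\cal G}(\frac14)+2{\cal G}(\frac12)]$. Explicitly,
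\begin{align}
-\log\Tr\,\rho_q^{\frac12+it}\rho^{\frac12-it}&=q^2\int d\mu_m(\eps)\,\frac{\cosh\pi\eps-\cos2\pi\eps t}{\sinh\pi\eps\,\tanh\pi\eps}\,,\label{gZ}\\
-\log\Tr\big(\rho_q^{1/4}\rho^{1/4}\big)^2&=q^2\int d\mu_m(\eps)\,\frac{2\tanh(\pi\eps/4)}{\tanh\pi\eps}\,.\label{gQ}
\end{align}

Finally, $\int_0^1d\lambda\log(n+\lambda)=(n+1)\log(n+1)-n\log n-1$. By \eqref{Bdiag}, the von Neumann entropy of any centered Gaussian state on ${\cal B}_m$ is
\be
S_{\rm vN}=\frac12\int_0^1d\lambda\,\log\det B_\lambda+{\rm const}\,.\label{gS}
\ee
The determinant is taken in a fixed basis of test functions. The constant does not depend on the state, because symplectic transformations have unit determinant.

\end{document}
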